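# Branching laws and intermediate algebras for Cuntz subalgebras of ring and Nekrashevych C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aiello, Conti and Rossi determined how irreducible *permutative* representations of the 2-adic ring C\*-algebra $\mathcal Q_2$ restrict to the Cuntz algebra $\mathcal O_2$. We solve the restriction problem for all representations of every $\mathcal Q_n$. We deduce that the C\*-algebras between $\mathcal O_n$ and $\mathcal Q_n$ correspond bijectively to the closed subsets of the circle. In particular, the recent assertion that $\mathcal O_2$ is maximal in $\mathcal Q_2$ is false. We then prove a uniform branching bound for the C\*-algebra of every contracting self-similar group and compute the norm of the branching matrix exactly. Among finitely generated finite-state groups, bounded branching characterizes contraction.

## 1. Introduction

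Representations are unital and act on arbitrary Hilbert spaces. Equivalence means unitary equivalence.

Fix $n\ge2$. The algebra $\mathcal Q_n$ is the universal C\*-algebra generated by a unitary $u$ and an isometry $s$ with
$$su=u^ns,\qquad \sum_{j=0}^{n-1}u^jss^*u^{-j}=1.$$
The isometries $s_j=u^js$, $0\le j<n$, generate the Cuntz algebra $\mathcal O_n\subset\mathcal Q_n$. Put $t=s_{n-1}$.

Given a representation of $\mathcal O_n$ on $H$, whose symbol we often suppress, put
$$K_+=\bigcap_k s^kH,\qquad K_-=\bigcap_k t^kH,\qquad W_+=s|_{K_+},\qquad W_-=t|_{K_-}.$$
Thus $W_\pm$ are the unitary parts in the Wold decompositions of $s$ and $t$. Call a representation of $\mathcal O_n$ or $\mathcal Q_n$ *Wold-trivial* if $K_+=K_-=0$.

For a unitary $W$ on a Hilbert space $K$, define a representation $\rho_W$ of $\mathcal Q_n$ on $\ell^2(\mathbb Z)\otimes K$ by
$$\rho_W(u)(e_k\otimes\eta)=e_{k+1}\otimes\eta,\qquad \rho_W(s)(e_k\otimes\eta)=e_{nk}\otimes W\eta .$$
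Let $P$ be the projection of $\ell^2(\mathbb Z)$ onto $\ell^2(\mathbb Z_{\ge0})$. The restriction of $\rho_W$ to $\mathcal O_n$ splits as $\pi_W^+\oplus\pi_W^-$, according to $k\ge0$ or $k<0$. Scalars $W=z\in\mathbb T$ give representations $\rho_z$ and $\pi_z^\pm$. The *canonical representation* is $\rho_1$.

### Previous results

* Larsen and Li [LL, §4] proved that a representation of $\mathcal O_2$ extends to $\mathcal Q_2$ on the same space if and only if $W_+$ and $W_-$ are equivalent. See [ACRS] for $\mathcal Q_n$.
* Aiello, Conti and Rossi [ACR1, Theorem 7.8] proved that every irreducible permutative representation of $\mathcal Q_2$ other than $\rho_1$ stays irreducible on $\mathcal O_2$. Their Lemma 7.6 covers Wold-trivial representations. They also proved that permutative extensions are unique up to equivalence, and that pure states coming from permutative or Wold-trivial irreducible representations extend uniquely. Their Remark 7.9 asks whether general irreducible representations stay irreducible, and whether they are determined by their restrictions.
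* In [ACR2] they ask whether $\mathcal O_2''\cap\mathcal Q_2=\mathcal O_2$ in the canonical representation, and whether there are any proper intermediate C\*-algebras. Bassi and Conti [BC] showed that the inclusion is C\*-irreducible and rigid. Oyetunbi and Yang [OY1, Theorem 1.1] assert that $\mathcal O_2$ is maximal in $\mathcal Q_2$, and use this in [OY2].
* For other self-similar groups, the results I know concern particular representations. Bratteli and Jorgensen [BJ] decompose the representation of a Cuntz algebra on $\ell^2(\mathbb Z^d)$, given by an expanding matrix and a digit set, into finitely many irreducibles. Yoshida [Y] studies the GNS representation of the KMS state.

### New results

The first theorem removes the permutativity hypothesis and answers both questions of [ACR1, Remark 7.9].

**Theorem A.** *Let $n\ge2$.*

1. *Every representation $\rho$ of $\mathcal Q_n$ is equivalent to some $\rho^0\oplus\rho_W$ with $\rho^0$ Wold-trivial. In this decomposition,*
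$$\rho(\mathcal O_n)'=\rho^0(\mathcal Q_n)'\oplus\{P\otimes T_++(1-P)\otimes T_-:\ T_\pm W=WT_\pm\}.\tag{1}$$
2. *The irreducible representations of $\mathcal Q_n$ that are reducible on $\mathcal O_n$ are exactly the pairwise inequivalent $\rho_z$, $z\in\mathbb T$. Restriction is a bijection from the remaining irreducible classes of $\mathcal Q_n$ onto the irreducible classes of $\mathcal O_n$ other than the $\pi_z^\pm$.*
3. *Two representations of $\mathcal Q_n$ are equivalent if and only if their restrictions to $\mathcal O_n$ are equivalent.*
4. *Let $\omega$ be any state of $\mathcal O_n$, and form $K_\pm,W_\pm$ in its GNS representation. The set of states of $\mathcal Q_n$ extending $\omega$ is affinely isomorphic to*
$$\{C:K_-\to K_+\ :\ \|C\|\le1,\ CW_-=W_+C\}.$$
*In particular, every factor state, and so every pure state, has a unique state extension.*

For a closed set $Z\subset\mathbb T$, put
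$$B_Z=\{a\in\mathcal Q_n:\ \rho_z(a)P=P\rho_z(a)\text{ for all }z\in Z\}.$$

**Theorem B.** *The map $Z\mapsto B_Z$ is an order anti-isomorphism from the closed subsets of $\mathbb T$ onto the C\*-algebras $B$ with $\mathcal O_n\subset B\subset\mathcal Q_n$. In particular $B_{\mathbb T}=\mathcal O_n$, and there are continuum many intermediate algebras.*

This contradicts [OY1, Theorem 1.1], so we give a direct check that is independent of the rest of the paper. Let $a=(1-s)u$. Then
$$\rho_1(a)e_k=e_{k+1}-e_{n(k+1)}.$$
This vector is supported on $\mathbb Z_{\ge0}$ if $k\ge0$, is zero if $k=-1$, and is supported on $\mathbb Z_{<0}$ if $k\le-2$. Hence $\rho_1(C^*(\mathcal O_n,a))$ commutes with $P$, and so $u\notin C^*(\mathcal O_n,a)$. The automorphism $s\mapsto-s$, $u\mapsto u$ preserves $\mathcal O_n$. If $a$ belonged to $\mathcal O_n$, so would $(1+s)u$, and hence $u$. Therefore
$$\mathcal O_n\subsetneq C^*(\mathcal O_n,(1-s)u)\subsetneq\mathcal Q_n .$$
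Corollary 3 gives independent proofs of two statements that had been deduced from maximality.

We next go beyond $\mathcal Q_n$. Let $X$ be a finite alphabet with $\#X\ge2$, and let $X^*$ be the set of finite words. A *self-similar group* is a group $G$ acting on $X$, together with elements $g|_x\in G$ satisfying $(gh)|_x=g|_{h(x)}\,h|_x$. These data extend to words by
$$g(xv)=g(x)\,g|_x(v),\qquad g|_{xv}=(g|_x)|_v .$$
We do not assume that the action on words is faithful. The elements $g|_v$ are the *sections* of $g$.

The group is *finite-state* if each element has finitely many sections. It is *contracting* if there is a finite set $N$ such that, for each $g$, we have $g|_v\in N$ for all sufficiently long $v$. Contracting groups are finite-state.

The Nekrashevych algebra $\mathcal O_G$ [N] is the universal C\*-algebra generated by a unitary representation $(u_g)$ of $G$ and Cuntz isometries $(s_x)_{x\in X}$ with
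$$u_gs_x=s_{g(x)}u_{g|_x}.$$
It contains the Cuntz algebra $\mathcal O_X=C^*(s_x:x\in X)$. The $n$-ary adding machine $G=\mathbb Z$ gives $\mathcal O_n\subset\mathcal Q_n$.

For irreducible classes $\sigma$ of $\mathcal O_X$ and $\rho$ of $\mathcal O_G$, let $\Lambda(\sigma,\rho)$ be the multiplicity of $\sigma$ in $\rho|_{\mathcal O_X}$. We call $\Lambda$ the *branching matrix*. For nonempty words $v$, put
$$\operatorname{Fix}(v)=\{g\in G:g|_v=g\},\qquad m(G)=\sup_v\#\operatorname{Fix}(v).$$

**Theorem C.** *For a finite-state self-similar group $G$, the following are equivalent.*

* *(i) $m(G)<\infty$.*
* *(ii) There is $M<\infty$ such that every irreducible representation of $\mathcal O_G$ restricts to a direct sum of at most $M$ irreducible representations of $\mathcal O_X$, and every irreducible representation of $\mathcal O_X$ occurs in at most $M$ irreducible classes of $\mathcal O_G$.*

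*Contracting groups satisfy these conditions. For finitely generated $G$, the conditions are equivalent to contraction. When they hold, $\Lambda$ is a bounded operator between the $\ell^2$-spaces over the two sets of irreducible classes, and*
$$\|\Lambda\|^2=m(G).$$
*In particular, $\dim\rho(\mathcal O_X)'\le m(G)$ for every irreducible representation $\rho$ of $\mathcal O_G$.*

For $\mathcal Q_n$ one has $m=2$. Section 5 identifies $m$ geometrically for every expanding integer matrix and digit set.

## 2. Proof of Theorem A

We use one observation repeatedly: a bounded operator $T$ intertwining two Cuntz families also intertwines their adjoints. Indeed, $Ts_j=s_j'T$ gives $T=\sum_js_j'Ts_j^*$, and so $s_i'^*T=Ts_i^*$.

The first lemma is a case of the structure theory of atomic representations; compare [DHJ].

**Lemma 1.** *Every representation of $\mathcal O_n$ decomposes as $\pi^0\oplus\pi^+_{W_+}\oplus\pi^-_{W_-}$ with $\pi^0$ Wold-trivial. Here $K_+$ and $K_-$ are identified with $e_0\otimes K_+$ and $e_{-1}\otimes K_-$.*

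*The intertwiners between two representations are exactly the operators $T_0\oplus(1\otimes T_+)\oplus(1\otimes T_-)$, where $T_0$ intertwines the Wold-trivial parts and $T_\pm$ intertwine the respective unitaries $W_\pm$.*

*Proof.* For a word $v=v_1\cdots v_l$ over $\{0,\dots,n-1\}$, put $s_v=s_{v_1}\cdots s_{v_l}$ and $[v]=\sum_i v_in^{i-1}$. For $\eta\in K_+$ and $\eta\in K_-$ respectively, define
$$J_+(e_{[v]}\otimes\eta)=s_vW_+^{-l}\eta,\qquad J_-(e_{[v]-n^l}\otimes\eta)=s_vW_-^{-l}\eta .$$
Appending $0$ to $v$ changes neither side of the first formula. Appending $n-1$ changes neither side of the second. So we may always compare words of equal length, and distinct such words give isometries with orthogonal ranges. Hence $J_\pm$ are well-defined isometries.

The ranges of $J_+$ and $J_-$ are orthogonal, because we may use words of equal length ending in $0$ and in $n-1$ respectively. Since $[jv]=j+n[v]$, the maps $J_\pm$ intertwine $\pi^\pm_{W_\pm}$ with the given representation. Their ranges are thus the reducing subspaces generated by $K_\pm$. The remaining summand is orthogonal to $K_\pm$, so it is Wold-trivial.

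An intertwiner and its adjoint map the spaces $K_\pm$ into their counterparts. Hence the intertwiner is block diagonal. The formulas for $J_\pm$ show that its last two blocks are $1\otimes T_\pm$, where $T_\pm$ are its restrictions to $K_\pm$. The converse is immediate. ∎

Put $c=\sum_{j=0}^{n-2}s_{j+1}s_j^*$. Given a Cuntz family and a unitary $u$, the relations of $\mathcal Q_n$ say that $us_j=s_{j+1}$ for $j<n-1$ and $ut=su$. Equivalently,
$$u=c+sut^*.\tag{2}$$
The next lemma is the computation of Larsen and Li, carried out for all bounded solutions.

**Lemma 2.** *In a representation $\pi$ of $\mathcal O_n$, the series $V=\sum_{k\ge0}s^kct^{*k}$ converges strongly to a partial isometry in $\pi(\mathcal O_n)''$ from $K_-^\perp$ onto $K_+^\perp$.*

*The bounded solutions of $Y=c+sYt^*$ are the operators $Y=V+C$, where $C:K_-\to K_+$ satisfies $CW_-=W_+C$ and is extended by zero. Such a $Y$ is a contraction, respectively a unitary, if and only if $C:K_-\to K_+$ is.*

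*Proof.* We have $c^*c=1-tt^*$ and $cc^*=1-ss^*$. So the $k$-th summand is a partial isometry with initial projection $t^k(1-tt^*)t^{*k}$ and final projection $s^k(1-ss^*)s^{*k}$. Each of these two families is orthogonal, and their sums project onto $K_-^\perp$ and $K_+^\perp$. This proves the first assertion.

Clearly $V=c+sVt^*$. So $Y$ is a solution exactly when $C=Y-V$ satisfies $C=sCt^*$. This equation implies $C=s^kCt^{*k}$ for all $k$. Hence $C$ has range in $K_+$ and $C^*$ has range in $K_-$. It also implies $Ct=sC$. Conversely, these properties give $C=sCt^*$, because $K_-$ reduces $t$.

The last assertion follows because $Y$ is the direct sum of $C$ and a unitary $K_-^\perp\to K_+^\perp$. ∎

**Proof of part 1.** Apply the lemmas to $\rho|_{\mathcal O_n}$. By (2), $\rho(u)=V+C$ with $C:K_-\to K_+$ unitary. The Wold-trivial subspace reduces $V$ and is annihilated by $C$ and $C^*$. So it carries a subrepresentation $\rho^0$ of $\rho$. On it $u$ acts as $V$, whence $\rho^0(\mathcal O_n)'=\rho^0(\mathcal Q_n)'$.

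Use $C$ to identify $K_-$ with $K=K_+$, so that $W_-=W_+=:W$. Lemma 1 identifies the complementary subspace with $\ell^2(\mathbb Z)\otimes K$, on which $\mathcal O_n$ acts as in $\rho_W$. Both $\rho(u)$ and $\rho_W(u)$ solve (2) there, and both send $e_{-1}\otimes\eta$ to $e_0\otimes\eta$. By Lemma 2 they coincide. Formula (1) now follows from Lemma 1.

**Proof of part 3.** By Lemma 1, an equivalence of the restrictions gives an equivalence of the unitaries $W_+$ and an $\mathcal O_n$-equivalence of the Wold-trivial parts. The latter intertwines the operators $V$, so it is a $\mathcal Q_n$-equivalence. Now apply part 1.

**Proof of part 2.** An irreducible $\rho$ is either Wold-trivial or of the form $\rho_W$. In the first case it is irreducible on $\mathcal O_n$ by (1). In the second case $1\otimes\{W\}'$ commutes with $\rho$, so $\dim K=1$ and $\rho=\rho_z$ for some $z$.

By (1), $\rho_z(\mathcal O_n)'=\mathbb CP+\mathbb C(1-P)$. Since $\rho_z(u)$ does not commute with $P$, each $\rho_z$ is irreducible. The number $z=W_+$ is an invariant of its class.

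By Lemma 1, the irreducible representations of $\mathcal O_n$ are the $\pi_z^\pm$ and the Wold-trivial irreducible ones. The latter extend to $\mathcal Q_n$ by Lemma 2. This gives surjectivity, and part 3 gives injectivity.

**Proof of part 4.** For $k\in\mathbb Z$ and a word $v$ of length $l$, we have $u^ks_v=s_{v'}u^{k'}$, where $|v'|=l$ and $k+[v]=[v']+n^lk'$. Consequently the elements $s_vu^ks_w^*$ span a dense \*-subalgebra of $\mathcal Q_n$. If $n^l\ge|k|$ then $|k'|\le1$. Writing $u^k=\sum_{|v|=l}u^ks_vs_v^*$, we obtain
$$\mathcal Q_n=\overline{\operatorname{span}}\,(\mathcal O_n\cup\mathcal O_nu\mathcal O_n\cup\mathcal O_nu^*\mathcal O_n).\tag{3}$$

Let $(\pi,H,\xi)$ be the GNS triple of $\omega$, and let $\psi$ be a state extending $\omega$. Then $H$ is an $\mathcal O_n$-reducing subspace of the GNS space of $\psi$. The compression $Y$ of $u$ to $H$ is a contractive solution of $Y=c+sYt^*$, and
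$$\psi(a^*ub)=\langle Y\pi(b)\xi,\pi(a)\xi\rangle\qquad(a,b\in\mathcal O_n).$$
By (3) and Lemma 2, $\psi\mapsto C=Y-V$ is an injective affine map into the stated set.

Conversely, let $C$ belong to that set. The Halmos dilation
$$\widetilde C=\begin{pmatrix}C&(1-CC^*)^{1/2}\\(1-C^*C)^{1/2}&-C^*\end{pmatrix}:K_-\oplus K_+\to K_+\oplus K_-$$
is unitary and intertwines $W_-\oplus W_+$ with $W_+\oplus W_-$. These are the Wold unitaries of $t$ and $s$ in $\pi\oplus\pi^+_{W_-}\oplus\pi^-_{W_+}$. By Lemma 2, $\widetilde C$ defines an extension of this representation to $\mathcal Q_n$. In it, the compression of $u$ to $H$ is $V+C$. So the vector state of $\xi$ is an extension of $\omega$ with parameter $C$.

Finally, the projections onto the three summands in Lemma 1 are central in $\pi(\mathcal O_n)'$. If $\pi$ is a factor representation, then $K_+=0$ or $K_-=0$, which forces $C=0$. ∎

## 3. Proof of Theorem B

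For $a\in\mathcal Q_n$, put $a_{jk}(z)=\langle\rho_z(a)e_k,e_j\rangle$. If $a$ is a \*-polynomial in $u$ and $s$, then $a_{jk}$ is a Laurent polynomial and the $(j,k)$ block of $\rho_W(a)$ is $a_{jk}(W)$. By norm approximation, $a_{jk}\in C(\mathbb T)$ for every $a$, and the same block formula holds.

Let $B$ be an intermediate C\*-algebra. Let $I(B)\subset C(\mathbb T)$ be the closed ideal generated by the functions $a_{jk}$, where $a\in B$ and exactly one of $j,k$ is negative. This ideal consists of all functions vanishing on the closed set
$$Z(B)=\{z\in\mathbb T:\ \rho_z(B)\text{ commutes with }P\}.$$

*Step 1: $Z(B)$ determines $B$.* Let $\rho=\rho^0\oplus\rho_W$ be the universal representation of $\mathcal Q_n$. Since $\rho(B)'\subset\rho(\mathcal O_n)'$, we can compute $\rho(B)'$ from (1). Take
$$T=T_0\oplus\big(P\otimes T_++(1-P)\otimes T_-\big)\in\rho(\mathcal O_n)'.$$
The operator $T_0$ commutes with $\rho^0(B)$, and $T_\pm$ commute with all continuous functions of $W$. So the only possibly nonzero blocks of $[T,\rho(a)]$ are $\pm(T_+-T_-)a_{jk}(W)$, with exactly one of $j,k$ negative. The functions $f$ with $(T_+-T_-)f(W)=0$ form a closed ideal. Hence
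$$T\in\rho(B)'\iff (T_+-T_-)f(W)=0\ \text{ for all }f\in I(B).$$

Thus $\rho(B)''$ depends only on $Z(B)$. Every bounded functional on $\mathcal Q_n$ is $\sigma$-weakly continuous in the universal representation. The Hahn–Banach theorem therefore gives $B=\{a\in\mathcal Q_n:\rho(a)\in\rho(B)''\}$.

*Step 2: $Z(B_Z)=Z$ for every closed $Z$.* The set $B_Z$ is an intermediate C\*-algebra, and $Z\subset Z(B_Z)$ by definition. Given $z_0\notin Z$, choose $f\in C(\mathbb T)$ with $f|_Z=0$ and $f(z_0)=1$.

We have $\rho_z(s)e_0=ze_0$ and $\rho_z(s)^*e_0=\bar ze_0$. So $b\mapsto b_{00}$ is a \*-homomorphism $C^*(s)\to C(\mathbb T)$ sending $s$ to the coordinate function, and it is therefore onto. Choose $b\in C^*(s)$ with $\rho_z(b)e_0=f(z)e_0$ for all $z$.

The commutator $[P,\rho_z(u)]$ is the rank-one operator $R=\langle\,\cdot\,,e_{-1}\rangle e_0$. Since $b\in\mathcal O_n$,
$$[P,\rho_z(bu)]=\rho_z(b)R=f(z)R.$$
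Thus $bu\in B_Z$ and $z_0\notin Z(B_Z)$.

By Steps 1 and 2, the maps $B\mapsto Z(B)$ and $Z\mapsto B_Z$ are mutually inverse. Both reverse inclusions. ∎

In particular, the maximal proper subalgebras containing $\mathcal O_n$ are $B_{\{z\}}=C^*(\mathcal O_n,(z-s)u)$, $z\in\mathbb T$. The gauge action $s\mapsto\zeta s$, $u\mapsto u$ rotates $Z$. So the assertion of [OY1] does hold for *gauge-invariant* intermediate algebras.

Parts 1 and 2 of the next corollary recover, for all $n$, conclusions about normalizers and automorphisms drawn from maximality in [OY1, OY2]. Part 3 settles the existence of non-unique extensions of endomorphisms, which is left open in [OY2, §4.1].

**Corollary 3.**

1. *A unitary $v\in\mathcal Q_n$ with $v\mathcal O_nv^*\subset\mathcal O_n$ belongs to $\mathcal O_n$.*
2. *Let $\lambda$ be an injective unital endomorphism of $\mathcal Q_n$ with $\lambda(\mathcal O_n)\subset\mathcal O_n$. Then $\lambda$ is onto if and only if $\lambda(\mathcal O_n)=\mathcal O_n$.*
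3. *Some unital endomorphism of $\mathcal O_2$ has two different extensions to endomorphisms of $\mathcal Q_2$.*

*Proof.* (1) All commutators $[P,\rho_z(a)]$ are compact, since this holds for the generators. So the projection $\rho_z(v)^*P\rho_z(v)$ is a compact perturbation of $P$. It lies in $\rho_z(\mathcal O_n)'=\mathbb CP+\mathbb C(1-P)$, and hence equals $P$. Therefore $v\in B_{\mathbb T}=\mathcal O_n$.

(2) A Hausdorff space is determined by its lattice of open sets, and no proper subset of $\mathbb T$ is homeomorphic to $\mathbb T$.

If $\lambda(\mathcal O_n)=\mathcal O_n$, write $\lambda(\mathcal Q_n)=B_Z$. The algebras between $\mathcal O_n$ and $B_Z$ correspond to the open subsets of $\mathbb T\setminus Z$. Through $\lambda$ they also correspond to the open subsets of $\mathbb T$. Hence $Z=\emptyset$.

If $\lambda$ is onto, write $\lambda^{-1}(\mathcal O_n)=B_Z$. The algebras between $B_Z$ and $\mathcal Q_n$ correspond to the closed subsets of $Z$, and through $\lambda$ to those of $\mathbb T$. Hence $Z=\mathbb T$.

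(3) The algebra $\mathcal Q_2$ is nuclear [LL], so $D=\rho_1(\mathcal Q_2)+\mathcal K(\ell^2(\mathbb Z))$ is nuclear. Every separable unital exact C\*-algebra embeds unitally in $\mathcal O_2$ [KP]. Let $\iota:D\to\mathcal O_2$ be such an embedding.

The homomorphisms $\rho_1$ and $\operatorname{Ad}(2P-1)\circ\rho_1$ both take values in $D$. They agree on $\mathcal O_2$ and differ at $u$. Composing them with $\iota$ gives the two extensions. ∎

## 4. Proof of Theorem C

Throughout this section $G$ is finite-state and $m=m(G)$. For $F\subset G$, write $F|_v=\{g|_v:g\in F\}$. This is a set, without multiplicities.

### 4.1. Contraction

**Lemma 4.** *For every finite $F\subset G$, we have $\#(F|_v)\le m$ for all sufficiently long $v$.*

*Proof.* Let $S$ be the finite set of all sections of elements of $F$, including $F$ itself. If $|v|\ge2^{\#S}$, then $v$ has two prefixes $v'$ and $v'w$, with $w$ nonempty, such that $F|_{v'}=F|_{v'w}$. The map $g\mapsto g|_w$ then permutes the finite set $F|_{v'}$. So $F|_{v'}\subset\operatorname{Fix}(w^q)$ for some $q\ge1$, and $\#(F|_v)\le\#(F|_{v'})\le m$. ∎

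If $G$ is contracting with finite set $N$, then $\operatorname{Fix}(v)\subset N$ for all $v$. Hence $m\le\#N$.

Conversely, suppose that $m<\infty$ and that $G$ is finitely generated. Choose a finite symmetric generating set $S\ni1$ closed under taking sections. For $a\in S$ we have $(ah)|_v=a|_{h(v)}h|_v\in S\,h|_v$. Hence $(S^r)|_v$ is a connected subset of the left Cayley graph, and it contains $1$. For long $v$ it has at most $m$ elements by Lemma 4, so it lies in $S^{m-1}$. Thus $G$ is contracting, with $N=S^{m-1}$.

### 4.2. The upper bound

For linear maps between operator algebras, write $\Phi\preceq\Psi$ if $\Psi-\Phi$ is completely positive. The next proposition is an inequality of Pimsner–Popa type [PP]. The construction imitates summation over the cosets of a subgroup of finite index.

**Proposition 5.** *Suppose $m<\infty$, and let $\rho$ be any representation of $\mathcal O_G$ on $H$. Put $\mathcal A=\rho(\mathcal O_G)'$ and $\mathcal B=\rho(\mathcal O_X)'$. There is a linear map $\Theta:\mathcal B\to\mathcal A\subset\mathcal B$ with $\mathrm{id}_{\mathcal B}\preceq\Theta$ and $\Theta(1)\le m$.*

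*Proof.* Let $\varphi(Y)=\sum_xs_xYs_x^*$. This is a strongly continuous unital endomorphism of $B(H)$ with fixed-point algebra $\mathcal B$. It maps the commutant $\{u_g:g\in G\}'$ into itself, because
$$u_g\varphi(Y)u_g^*=\sum_xs_{g(x)}u_{g|_x}Yu_{g|_x}^*s_{g(x)}^*.$$

For $T\in\mathcal B$, put $T_g=u_g^*Tu_g$. The defining relation gives $T_gs_x=s_xT_{g|_x}$, so
$$T_g=\sum_xs_xT_{g|_x}s_x^*.\tag{4}$$
For finite $F\subset G$ and $k\ge0$, define a completely positive map $\mathcal B\to B(H)$ by
$$\Theta_{F,k}(T)=\sum_{|v|=k}s_v\Big(\sum_{h\in F|_v}T_h\Big)s_v^*.$$
Expanding each $T_h$ by (4) produces every summand of $\Theta_{F,k+1}(T)$ at least once. Each summand is completely positive in $T$, so $\Theta_{F,k+1}\preceq\Theta_{F,k}$.

As $k\to\infty$, these maps therefore converge pointwise strongly to a completely positive map $\Theta_F$. It has the following properties.

* (a) $\Theta_{\{1\}}=\mathrm{id}$, and $\Theta_F\preceq\Theta_{F'}$ whenever $F\subset F'$.
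* (b) $\Theta_F(1)\le m$. Indeed, $\Theta_{F,k}(1)=\sum_{|v|=k}\#(F|_v)\,s_vs_v^*$, and Lemma 4 applies.
* (c) $\Theta_F(T)=\sum_xs_x\Theta_{F|_x}(T)s_x^*$. This follows by splitting off the first letter of $v$.
* (d) $u_g^*\Theta_F(T)u_g=\Theta_{Fg}(T)$. This holds at each level $k$, because $u_g^*s_{g(v)}=s_vu_{g|_v}^*$ and $(Fg)|_v=(F|_{g(v)})\,g|_v$.

By (a) and (b), the net $(\Theta_F)_F$ increases to a map $\Psi$ with $\mathrm{id}\preceq\Psi$ and $\Psi(1)\le m$. By (d), the range of $\Psi$ commutes with every $u_g$. By (c), $\Psi\preceq\varphi\circ\Psi$.

Hence the sequence $\varphi^l\circ\Psi$ increases to a map $\Theta$ with $\mathrm{id}\preceq\Theta$ and $\Theta(1)\le m$. The range of $\Theta$ still commutes with every $u_g$, and $\varphi\circ\Theta=\Theta$. So the range lies in $\mathcal A$. ∎

**Proof that (i) implies (ii) and $\|\Lambda\|^2\le m$.** First let $\rho$ be irreducible, so that $\Theta$ is scalar-valued. For a nonzero projection $p\in\mathcal B$, the inequality $\Theta(p)\ge p$ forces $\Theta(p)\ge1$. So any orthogonal family of nonzero projections in $\mathcal B$ has at most $m$ members. Hence $\rho|_{\mathcal O_X}$ is a direct sum of at most $m$ irreducibles.

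Now let $\rho$ be a finite direct sum of irreducibles, with multiplicity vector $\alpha$. Its restriction is a finite direct sum of irreducibles with multiplicity vector $\Lambda\alpha$. By Schur's lemma,
$$\dim\rho(\mathcal O_G)'=\|\alpha\|_2^2,\qquad\dim\rho(\mathcal O_X)'=\|\Lambda\alpha\|_2^2.\tag{5}$$

A completely positive map $\Phi$ on a finite-dimensional C\*-algebra has nonnegative trace as a linear operator. To see this, compute the trace in a basis of matrix units. Each matrix block contributes $\sum_{i,j}\Phi(e_{ij})_{ij}$, with entries taken in that block. This is the quadratic form of a positive Choi matrix at the vector $\sum_ie_i\otimes e_i$.

Applying this to $\Theta-\mathrm{id}$ gives $\dim\mathcal B\le\operatorname{Tr}\Theta$. The operator $\Theta$ has rank at most $\dim\mathcal A$. Its eigenvalues have modulus at most $\|\Theta\|=\|\Theta(1)\|\le m$. Therefore
$$\|\Lambda\alpha\|_2^2=\dim\mathcal B\le\operatorname{Tr}\Theta\le m\dim\mathcal A=m\|\alpha\|_2^2.$$

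This holds for all finitely supported vectors $\alpha$ with nonnegative integer entries. By scaling and continuity it holds for nonnegative real entries. Since $\Lambda$ has nonnegative entries, $\|\Lambda\|^2\le m$. In particular $\sum_\rho\Lambda(\sigma,\rho)^2\le m$ for each $\sigma$, so (ii) holds with $M=m$. ∎

### 4.3. The lower bound

Fix a nonempty word $w$. On $X^*\times G$ define $\tau(a,g)=(a\,g(w),g|_w)$. Declare $y\sim y'$ if $\tau^iy=\tau^jy'$ for some $i,j\ge0$. Let $Y_w$ be the set of equivalence classes $[a,g]$.

The maps
$$x\cdot(a,g)=(xa,g),\qquad h\cdot(a,g)=(h(a),h|_a\,g)$$
commute with $\tau$, so they descend to $Y_w$. There the letters act injectively, with disjoint ranges that cover $Y_w$. The second formula is an action of $G$, and $h\cdot(x\cdot y)=h(x)\cdot(h|_x\cdot y)$.

We obtain a representation $\varrho_w$ of $\mathcal O_G$ on $\ell^2(Y_w)$. The vector $\Omega_w=\delta_{[\emptyset,1]}$ is cyclic and is fixed by $s_w$. The same construction for the trivial group gives a representation $\sigma_w$ of $\mathcal O_X$, on classes of words under $a\sim aw$. This is the usual cyclic permutative representation associated with $w$.

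For any representation $\pi$ of either algebra, put $E(\pi,w)=\ker(\pi(s_w)-1)$.

**Lemma 6.**

1. *For every representation $\pi$ of $\mathcal O_X$, evaluation at the cyclic vector is an isomorphism $\operatorname{Hom}(\sigma_w,\pi)\to E(\pi,w)$.*
2. *$\sigma_w$ is a finite direct sum of irreducibles.*
3. *$\varrho_w|_{\mathcal O_X}$ contains $\bigoplus_{g\in\operatorname{Fix}(w)}\sigma_{g(w)}$.*
4. *If (ii) holds, then $\varrho_w$ is a finite direct sum of irreducibles.*

*Proof.* Let $p=|w|$. The length of a word modulo $p$ depends only on its class.

(1) Evaluation is injective by cyclicity. Given $\eta\in E(\pi,w)$, send the basis vector of the class of $a$ to $\pi(s_a)\eta$. This is well defined. Distinct classes with the same length modulo $p$ have distinct representatives of equal length. So the map is $\|\eta\|$ times an isometry on each of the $p$ corresponding orthogonal subspaces, and hence is bounded. It intertwines the isometries $s_x$, so it is an intertwiner.

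(2) A vector fixed by $s_w$ lies in the range of every $s_w^k$. It is therefore supported on classes of words $a$ satisfying $aw^\infty=w^\infty$. Two such words with the same length modulo $p$ are equivalent. So $\dim E(\sigma_w,w)\le p$, and by (1) the commutant of $\sigma_w$ is finite-dimensional.

(3) For $g\in\operatorname{Fix}(w)$ we have $\tau^i(a,g)=(a\,g(w)^i,g)$. So the classes $[a,g]$, $a\in X^*$, span a copy of $\sigma_{g(w)}$. Different elements of $\operatorname{Fix}(w)$ give disjoint sets of classes.

(4) The states $\psi$ of $\mathcal O_G$ with $\psi(s_w)=1$ form a weak\*-closed face $\mathcal F$ of the state space. Each extreme point of $\mathcal F$ is pure. It is thus the vector state of a vector in $E(\rho,w)$, for some irreducible $\rho$.

By (1), (2) and (ii), the spaces $E(\rho,w)$ are finite-dimensional, and they vanish for all but finitely many irreducible classes $\rho$. So the extreme points of $\mathcal F$ lie in a finite-dimensional subspace of $\mathcal O_G^*$. By the Krein–Milman theorem, so does $\mathcal F$.

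Every element of $\mathcal F$ is therefore a finite convex combination of pure states. Its GNS representation embeds in a finite direct sum of irreducibles. Apply this to the vector state of $\Omega_w$. ∎

**Proof that (ii) implies $m\le\|\Lambda\|^2<\infty$.** By (ii), the column sums of $\Lambda$ are at most $M$ and its row sums are at most $M^2$. So $\Lambda$ is bounded, by Schur's test.

Fix a nonempty word $v$. By Lemma 6(3), Lemma 6(4) and (ii), the number $r=\#\operatorname{Fix}(v)$ is finite. Put $\mathcal W=\{g(v):g\in\operatorname{Fix}(v)\}$.

If $w=g(v)$ with $g\in\operatorname{Fix}(v)$, then $(hg)|_v=h|_w\,g$. Hence $\operatorname{Fix}(w)=\operatorname{Fix}(v)g^{-1}$. It follows that $\#\operatorname{Fix}(w)=r$, and that $h(w)\in\mathcal W$ for every $h\in\operatorname{Fix}(w)$.

The map $(w,h)\mapsto(h(w),h^{-1})$ is an involution of the set $\{(w,h):w\in\mathcal W,\ h\in\operatorname{Fix}(w)\}$. So each element of $\mathcal W$ equals $h(w)$ for exactly $r$ such pairs.

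Let $\rho=\bigoplus_{w\in\mathcal W}\varrho_w$. By Lemma 6(3), its restriction to $\mathcal O_X$ contains $r$ copies of $\bigoplus_{w\in\mathcal W}\sigma_w$. Lemma 6(1) then gives
$$\dim\rho(\mathcal O_X)'\ge r\sum_{w\in\mathcal W}\dim E(\rho,w).$$
On the other hand, an operator $T\in\rho(\mathcal O_G)'$ is determined by the vectors $T\Omega_w\in E(\rho,w)$. Hence
$$\dim\rho(\mathcal O_G)'\le\sum_{w\in\mathcal W}\dim E(\rho,w).$$
By Lemma 6(4) and (ii), formula (5) applies to $\rho$. Its nonzero multiplicity vector $\alpha$ therefore satisfies $\|\Lambda\alpha\|_2^2\ge r\|\alpha\|_2^2$.

Taking the supremum over $v$ gives $m\le\|\Lambda\|^2<\infty$. Together with §4.1 and §4.2, this proves Theorem C. ∎

## 5. Expanding integer matrices

Let $A\in M_d(\mathbb Z)$ have all eigenvalues of modulus greater than $1$. Let $X\subset\mathbb Z^d$ be a complete set of residues modulo $A\mathbb Z^d$. The rule
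$$g+x=g(x)+A(g|_x)$$
makes $G=\mathbb Z^d$ self-similar; see [LRRW].

The algebra $\mathcal O_G$ is the higher-dimensional analogue of $\mathcal Q_n$. It is generated by the $u_g$ and an isometry $s$ with $su_g=u_{Ag}s$, and its Cuntz isometries are $s_x=u_xs$. The associated self-affine tile is the compact set
$$\mathcal T=\Big\{\sum_{j\ge1}A^{-j}x_j:\ x_j\in X\Big\}.$$
Put $\mu=\max_{y\in\mathbb R^d}\#\big((y+\mathbb Z^d)\cap\mathcal T\big)$.

**Corollary 7.** *For this inclusion, $\|\Lambda\|^2=\mu$. In particular, every irreducible representation $\rho$ of $\mathcal O_G$ satisfies $\dim\rho(\mathcal O_X)'\le\mu$.*

This extends the finiteness theorem of [BJ] from the representation on $\ell^2(\mathbb Z^d)$ to all irreducible representations.

*Proof.* For $v=x_1\cdots x_p$, put $[v]=\sum_iA^{i-1}x_i$. Then
$$g|_v=A^{-p}g+A^{-p}[v]-A^{-p}[g(v)].$$
The first term tends to zero as $p\to\infty$, and the other two are bounded independently of $g$ and $v$. So $G$ is contracting. By Theorem C it suffices to prove $m=\mu$.

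Put $y_v=(A^p-1)^{-1}[v]=\sum_{i\ge1}A^{-pi}[v]\in\mathcal T$. If $g\in\operatorname{Fix}(v)$, the displayed formula gives $y_v-g=y_{g(v)}\in\mathcal T$. Hence $m\le\mu$.

Conversely, choose $y=\sum_jA^{-j}x_j\in\mathcal T$ such that $F=\{g\in\mathbb Z^d:y-g\in\mathcal T\}$ has $\mu$ elements. Let $N=(\mathcal T-\mathcal T)\cap\mathbb Z^d$, a finite set. For $g\in F$, write $y-g=\sum_jA^{-j}x_j'$ and put
$$g_k=\sum_{j\ge1}A^{-j}(x_{k+j}-x'_{k+j}).$$
Then $g_0=g$ and $g_k+x_k=x_k'+Ag_{k-1}$. By induction, $g_k\in N$ and $g_k|_{x_k}=g_{k-1}$. Thus $F\subset N|_{x_k\cdots x_1}$ for every $k$, and Lemma 4 gives $\mu\le m$. ∎

For $A=n$ and $X=\{0,\dots,n-1\}$, the tile is $[0,1]$ and $\|\Lambda\|^2=2$, in agreement with Theorem A. For $A=2$ and $X=\{0,q\}$ with $q>0$ odd, the tile is $[0,q]$. So the Cuntz subalgebra $C^*(s,u^qs)\subset\mathcal Q_2$ has $\|\Lambda\|^2=q+1$.
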